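\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\J#1#2#3{\left\{#1,#2,#3\right\}}
\def\ip#1#2{\left\langle#1,#2\right\rangle}
\def\ce{\mathbb C}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}

\numberwithin{equation}{section}

\title[Transitivity of relations on tripotents]{Transitivity of order type relations on tripotents without the classification of JBW$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamhalter, Kalenda and Peralta characterized the JBW$^*$-triples in which the relations $\le_h$ and $\le_n$ on tripotents are transitive. Their proof goes through the classification of JBW$^*$-triples due to Horn and Neher. We give a short proof of the whole characterization which uses no classification. The main point is that a complete abelian tripotent $e$ turns the triple into an inner product module over the Peirce-$2$ subspace of $e$, with the triple product given by the same formula as in a Hilbert space.
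\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a complex Banach space with a continuous product $\J xyz=L(x,y)z$, linear and symmetric in $x,z$ and conjugate linear in $y$. It is a \emph{JB$^*$-triple} \cite{Kaup} if the following axioms hold for all its elements:
\begin{enumerate}[$(a)$]
\item $\J xy{\J abc}=\J{\J xya}bc-\J a{\J yxb}c+\J ab{\J xyc}$ (the \emph{Jordan identity});
\item $L(x,x)$ is hermitian and its spectrum lies in $[0,\infty)$;
\item $\norm{\J xxx}=\norm x^3$.
\end{enumerate}
If $E$ has a predual, it is a \emph{JBW$^*$-triple}. Two examples matter here. One is the space $(M_2)_s$ of complex symmetric $2\times2$ matrices, with the operator product $\frac12(xy^*z+zy^*x)$. The other is a Hilbert space, with
\begin{equation}\label{eq:hilbert}
\J xyz=\tfrac12\bigl(\ip xy z+\ip zy x\bigr).
\end{equation}

A \emph{tripotent} is an element $e$ with $\J eee=e$. Hamhalter, Kalenda and Peralta \cite{HKP} compare tripotents $u,e$ by means of the following relations:
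\begin{itemize}
\item $u\le_2e$ if $\J eeu=u$;
\item $u\le_ne$ if $u\le_2e$ and $\J uue$ is a tripotent;
\item $u\le_he$ if $\J eue=u$;
\item $u\le_{hc}e$ if $\lambda u\le_he$ for some $\lambda\in\ce$ with $\abs\lambda=1$.
\end{itemize}
One writes $u\sim_he$ (or $u\sim_{hc}e$) if $\le_h$ (or $\le_{hc}$) holds in both directions.

The concluding theorem of that paper, \cite[Theorem 8.3]{HKP}, says that in a JBW$^*$-triple the five relations $\le_n,\le_h,\sim_h,\le_{hc},\sim_{hc}$ are either all transitive or all non-transitive. They are transitive exactly when $\le_n$ coincides with $\le_2$, exactly when there is no subtriple isomorphic to $(M_2)_s$, and exactly when the triple is a direct sum of tensor products of abelian von Neumann algebras with rank-one Cartan factors.

The hard part is to obtain this direct sum. In \cite{HKP} the triple is first decomposed by the classification theorems of Horn \cite{Horn} and of Horn and Neher \cite{HN}. A copy of $(M_2)_s$ is then found in each summand to be excluded. This has to be done for six types of Cartan factors and two types of continuous triples, and it draws on further results from \cite{Finite,KP}.

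We prove the same theorem using only the Jordan identity, the Peirce decomposition and the basic facts listed below. One construction produces $(M_2)_s$ from any non-abelian tripotent, and one complete abelian tripotent produces the direct sum.

Section~\ref{sec:relations} shows that transitivity, as well as the absence of $(M_2)_s$, amounts to all tripotents being abelian. In Section~\ref{sec:module} we establish \eqref{eq:hilbert} with an operator-valued inner product and then choose orthonormal bases. The theorem is stated in full and deduced in Section~\ref{sec:final}. First we fix the background.

\subsection{Tripotents and Peirce decomposition}

The facts in this subsection may be found in \cite{Loos,KU,BKU,CR1}. For a tripotent $e$ in a JB$^*$-triple $E$ we have $E=E_2(e)\oplus E_1(e)\oplus E_0(e)$, where $E_j(e)$ is the kernel of $2L(e,e)-j$. The corresponding projections are polynomials in $L(e,e)$. The \emph{Peirce rules} state that
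\begin{equation}\label{eq:peirce}
\begin{gathered}
\J{E_j(e)}{E_k(e)}{E_l(e)}\subset E_{j-k+l}(e),\\
\J{E_2(e)}{E_0(e)}E=\J{E_0(e)}{E_2(e)}E=\{0\},
\end{gathered}
\end{equation}
where $E_j(e)=\{0\}$ for $j\notin\{0,1,2\}$. The tripotent $e$ is \emph{complete} if $E_0(e)=\{0\}$.

With $a\circ b=\J aeb$ and $a^*=\J eae$, the space $E_2(e)$ is a JB$^*$-algebra with unit $e$, and on this space
\begin{equation}\label{eq:algebra}
\J abc=(a\circ b^*)\circ c+a\circ(b^*\circ c)-(a\circ c)\circ b^*.
\end{equation}
If this algebra is associative, $e$ is called \emph{abelian}. Then $E_2(e)$ is a commutative C$^*$-algebra and $\J abc=ab^*c$ there. Since the involution is onto, \eqref{eq:peirce} yields
\begin{equation}\label{eq:inner}
E_2(e)=\J eEe,\qquad E_2(v)\subset E_2(e)\mbox{ for each tripotent }v\in E_2(e).
\end{equation}

\subsection{JBW$^*$-triples and JBW$^*$-algebras}

We will use three standard results.
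\begin{enumerate}[(W1)]
\item The product of a JBW$^*$-triple $M$ is separately weak$^*$ continuous \cite{BT}. So the Peirce projections are weak$^*$ continuous and $M_2(e)$ is a JBW$^*$-algebra, that is, a JB$^*$-algebra with a predual. If $e$ is abelian, it is an abelian von Neumann algebra.
\item The extreme points of the closed unit ball of a JB$^*$-triple are its complete tripotents \cite{KU,BKU}. By the Krein--Milman theorem, every JBW$^*$-triple therefore has a complete tripotent.
\item In a JBW$^*$-algebra, the weak$^*$-closed unital subalgebra generated by a self-adjoint element is an abelian von Neumann algebra. In particular, the projections span a norm dense subspace \cite[\S\S4.1--4.2]{HOS}.
\end{enumerate}

\subsection{Tensor products with rank-one Cartan factors}\label{sec:tensor}

Let $A\subset B(K)$ be an abelian von Neumann algebra and let $C$ be a Cartan factor realized as a space of operators. Then $A\overline\otimes C$ is the weak$^*$ closure of the algebraic tensor product, with the operator triple product.

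For $C=\ell^2(\Gamma)=B(\ce,\ell^2(\Gamma))$ this is the space of bounded columns with entries in $A$, which we denote by
$$\ell^2(\Gamma,A)=\Bigl\{(x_\gamma)\in A^\Gamma\setsep \sup_{F\subset\Gamma\text{ finite}}\Bigl\|\sum_{\gamma\in F}\abs{x_\gamma}^2\Bigr\|<\infty\Bigr\}.$$
Its triple product is \eqref{eq:hilbert}, where now $\ip xy=\sum_\gamma x_\gamma y_\gamma^*\in A$ and the sum converges weak$^*$. As $A$ is commutative, rows give the same triple as columns.

The rank-one Cartan factors are the nonzero Hilbert spaces and the space $(M_3)_a$ of antisymmetric $3\times 3$ matrices. The latter gives nothing new. Indeed, if $T_x$ is the matrix of $v\mapsto x\times v$ on $\ce^3$, then $T_xT_y^*T_x=\ip xyT_x$. So $x\mapsto T_x$ is a triple isomorphism of $\ce^3$ onto $(M_3)_a$, and in finite dimension the tensor product is the algebraic one. Thus the triples $A\overline\otimes C$ with $C$ of rank one are, up to isomorphism, the spaces $\ell^2(\Gamma,A)$ with $\Gamma\neq\emptyset$.

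\section{The relations and abelian tripotents}\label{sec:relations}

Each of our relations is defined by identities involving only the two tripotents. Hence it is preserved by triple isomorphisms and may be tested in any subtriple containing both of them.

We begin with two short computations. They are variants of \cite[Proposition 2.22 and Examples 2.5 and 5.5]{HKP}.

\begin{lemma}\label{L:transitive}
Let $E$ be a JB$^*$-triple in which all tripotents are abelian. Then $\le_n$ coincides with $\le_2$, and the relations $\le_n,\le_h,\sim_h,\le_{hc},\sim_{hc}$ are transitive.
\end{lemma}

\begin{proof}
By \eqref{eq:inner}, each of the relations implies $\le_2$, and $\le_2$ is transitive. So any chain with last term $e$ lies in $E_2(e)$, which we identify with an algebra $C(\Omega)$. Its tripotents are the functions whose modulus takes only the values $0$ and $1$.

If $u\le_2e$, then $\J uue=\abs u^2$ is a tripotent, so $u\le_ne$. Thus $\le_n$ and $\le_2$ coincide. Further, $u\le_hv$ means $u=v^2\overline u$, that is,
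$$u(t)\in\{0,v(t),-v(t)\}\quad\mbox{for all }t\in\Omega.$$
This condition is transitive. If $\lambda u\le_hv$ and $\mu v\le_hw$ with $\abs\lambda=\abs\mu=1$, it gives $\mu\lambda u\le_h\mu v\le_hw$. Hence $\le_{hc}$ is transitive too, and so are $\sim_h$ and $\sim_{hc}$.
\end{proof}

\begin{example}\label{ex:matrices}
All the conclusions of Lemma~\ref{L:transitive} fail in $(M_2)_s$. To see this, put $\omega=\exp(i\pi/4)$ and consider the tripotents
$$p=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad u=\begin{pmatrix}\omega&0\\0&\overline\omega\end{pmatrix}.$$
\begin{enumerate}[$(a)$]
\item We have $p\le_n1\le_ns$ and $p\le_2s$. But $p\not\le_ns$, since $\J pps=\frac12s$. So $\le_n$ is not transitive and differs from $\le_2$.
\item From $su^*s=u$, $usu=s$, $s^*=s$ and $s^2=1$ we get $u\sim_hs\sim_h1$. But $u\not\le_{hc}1$, since no nonzero multiple of $u$ is self-adjoint. So none of $\le_h,\sim_h,\le_{hc},\sim_{hc}$ is transitive.
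\end{enumerate}
\end{example}

The next lemma replaces the inspection of individual summands. Its idea, to exchange two projections by a partial symmetry, is familiar from the comparison theory of projections in JBW-algebras (cf.\ \cite[Chapter 5]{HOS}).

\begin{lemma}\label{L:copy}
A JBW$^*$-algebra $B$ which is not associative has a subtriple isomorphic to $(M_2)_s$.
\end{lemma}

\begin{proof}
For a projection $p\in B$ we have $\J ppx=p\circ x$, so $B_j=B_j(p)$ is the eigenspace of multiplication by $p$ for the eigenvalue $j/2$. These spaces are weak$^*$-closed and invariant under the involution. By the Peirce decomposition of a Jordan algebra \cite[\S2.6]{HOS}, $B_2$ and $B_0$ are subalgebras, $B_2\circ B_0=\{0\}$ and $B_1\circ B_1\subset B_2+B_0$.

If $B_1=\{0\}$, it follows that $(p\circ x)\circ y=p\circ(x\circ y)$ for all $x,y\in B$. If this were so for every $p$, then $B$ would be associative by (W3). Hence we may fix $p$ and a nonzero self-adjoint $x\in B_1$.

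Use (W3) to define $s=\operatorname{sgn}(x)$. Then $s^*=s=s^3\ne0$. Since $B_1$ is a subtriple, it contains the odd powers of $x$. As $s$ is a weak$^*$ limit of odd polynomials in $x$, we get $s\in B_1$.

Write $s^2=p_1+p_2$ with $p_1=s^2\circ p\in B_2$ and $p_2\in B_0$. Since $s^2$ is a projection and $p_1\circ p_2=0$, both $p_1$ and $p_2$ are projections. The Jordan algebra identity gives
$$s\circ p_1=s\circ(s^2\circ p)=s^2\circ(s\circ p)=\tfrac12s,\qquad s\circ p_2=s^3-\tfrac12s=\tfrac12s.$$
In particular $p_1,p_2,s$ are nonzero. They lie in different Peirce subspaces, so they are linearly independent. The products just computed show that
$$\begin{pmatrix}a&b\\b&c\end{pmatrix}\mapsto ap_1+bs+cp_2$$
is an injective Jordan $*$-homomorphism. By \eqref{eq:algebra} it preserves triple products.
\end{proof}

\section{JBW$^*$-triples with a complete abelian tripotent}\label{sec:module}

Throughout this section $M$ is a JBW$^*$-triple and $e\in M$ is a complete abelian tripotent. We put $A=M_2(e)$ and $N=M_1(e)$. Thus $M=A\oplus N$, and $A$ is an abelian von Neumann algebra with unit $e$.

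\subsection{The inner product}

For $a,b\in A$ and $x,y\in N$ define
$$a(b+x)=ab+2\J aex,\qquad \ip{a+x}{b+y}=ab^*+2\J xye.$$
By \eqref{eq:peirce} we have $ax\in N$ and $\ip xy\in A$, and clearly $ex=x$. Both operations are norm continuous and, by (W1), separately weak$^*$ continuous.

The action of the Peirce-$2$ subspace on the Peirce-$1$ subspace and the map $(x,y)\mapsto\J xye$ are classical tools in the theory of Siegel domains \cite{Loos,KU}. We check directly what they give when $A$ is associative.

\begin{prop}\label{P:module}
The following assertions hold for $a,b\in A$ and $x,y,z\in M$.
\begin{enumerate}[$(i)$]
\item $a(bx)=(ab)x$, $\ip{ax}y=a\ip xy$ and $\ip yx=\ip xy^*$.
\item $\J xyz=\frac12\bigl(\ip xyz+\ip zyx\bigr)$.
\item $\ip xx\ge0$ and $\norm x^2\le c\norm{\ip xx}$, where $c$ is a constant independent of $x$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ It suffices to consider $x,y\in N$. Let $p\in A$ be a projection and let $q=e-p$. Since $\J ppa=pa$ and $\J qqa=qa$ for $a\in A$, we have
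$$A\cap M_1(q)=\{0\},\qquad A\cap M_0(q)=pA,\qquad A\cap M_0(p)=qA.$$
In particular $L(p,q)=L(q,p)=0$ by \eqref{eq:peirce}, so
\begin{equation}\label{eq:Lpe}
L(p,e)=L(p,p)=L(e,p).
\end{equation}
Thus $p$ and $q$ act on $N$ as $2L(p,p)$ and $2L(q,q)$. These operators are annihilated by the polynomial $t(t-1)(t-2)$ and their sum is the identity of $N$. Neither has the eigenvalue $2$ on $N$, for then the other would have the eigenvalue $-1$. So they are complementary idempotents on $N$, and
$$pN\subset M_0(q),\qquad qN\subset M_1(q).$$

We now apply \eqref{eq:peirce}, keeping in mind that $p$ and $q$ may be interchanged. Since $qa\in M_0(p)$ and $px\in M_0(q)$,
$$(qa)(px)=2\J{qa}p{px}+2\J{px}q{qa}=0.$$
Likewise $(pa)(qx)=0$, and therefore $a(px)=(pa)(px)=(ap)x$. Further,
$$\J{px}{py}e=\J{px}{py}p\in M_0(q),\qquad \J{px}{qy}e=\J{px}{qy}q\in M_1(q).$$
Both elements belong to $A$, so the first lies in $pA$ and the second is zero. Hence $\ip{px}y\in pA$, and likewise $\ip{qx}y\in qA$. This means that $\ip{px}y=p\ip xy$. The first two identities now follow because projections span a dense subspace of $A$.

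Finally, the Jordan identity for $\J xy{\J eee}$ reads $\J xye=2\J xye-\J yxe^*$, which is the third identity.

$(ii)$ By density, \eqref{eq:Lpe} extends to $L(e,a)=L(a^*,e)$ for $a\in A$. So for $x,y\in N$ we know the following products:
\begin{equation}\label{eq:table}
\J aex=\tfrac12ax,\quad \J xae=\tfrac12a^*x,\quad \J xye=\tfrac12\ip xy,\quad \J xey=0.
\end{equation}
The last equality holds because $M_0(e)=\{0\}$.

It is enough to prove $(ii)$ when each of $x,y,z$ lies in $A$ or in $N$. On $A\times A\times A$ both sides equal $xy^*z$. On $A\times N\times A$ and on $N\times A\times N$ both sides vanish. By symmetry in $x$ and $z$, three cases remain, all with $x\in N$. The Jordan identity for $\J ze{\J xye}$ says that
$$\J xy{\J zee}=\J ze{\J xye}+\J x{\J ezy}e-\J{\J zex}ye.$$
We evaluate the right-hand side by \eqref{eq:table} and $(i)$. For $x,y,z\in N$ and $a,b\in A$ we obtain
$$\begin{aligned}
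\tfrac12\J xyz&=\tfrac14\ip xyz+\tfrac14\ip zyx,\\
\J xya&=\tfrac12a\ip xy+\tfrac14\ip x{a^*y}-\tfrac14\ip{ax}y=\tfrac12\ip xya,\\
\J xba&=\tfrac14a(b^*x)+\tfrac12(ab^*)x-\tfrac14b^*(ax)=\tfrac12\ip abx.
\end{aligned}$$
As $\ip ay=\ip xb=0$, these are the three remaining cases.

$(iii)$ For $x\in N$, the operator $L(x,x)$ leaves both $A$ and $N$ invariant, and on $A$ it is multiplication by $\frac12\ip xx$. Its spectrum is non-negative, so $\ip xx\ge0$. Consequently $\ip{a+x}{a+x}=aa^*+\ip xx\ge0$ for $a\in A$. For any $x\in M$, assertion $(ii)$ gives
$$\norm x^3=\norm{\ip xxx}\le c\norm{\ip xx}\norm x,$$
where $c$ is the norm of the bilinear map $A\times M\to M$.
\end{proof}

\subsection{Orthonormal bases}

It remains to split $M$ into pieces which have orthonormal bases. This is the idea of Kaplansky's decomposition of AW$^*$-modules into homogeneous ones \cite{Kaplansky}. In our setting complete tripotents supply the basis vectors.

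\begin{prop}\label{P:bases}
$M$ is triple isomorphic to an $\ell_\infty$-sum of spaces $\ell^2(\Gamma_j,A_j)$, where the $A_j$ are abelian von Neumann algebras and the sets $\Gamma_j$ are nonempty.
\end{prop}

\begin{proof}
We write $1$ for the unit $e$ of $A$ and use Proposition~\ref{P:module} throughout.

\smallskip
\noindent{\tt The basis vectors:}
By recursion on ordinals $\alpha$ put
$$Y_\alpha=\{x\in M\setsep\ip x{u_\beta}=0\mbox{ for all }\beta<\alpha\},$$
and choose a tripotent $u_\alpha\in Y_\alpha$ which is complete in $Y_\alpha$. This is possible by (W2), as $Y_\alpha$ is a weak$^*$-closed submodule and hence a subtriple.

Let $r_\alpha=\ip{u_\alpha}{u_\alpha}$. Then $u_\alpha=r_\alpha u_\alpha$, so $r_\alpha$ is a projection. If $w\in(1-r_\alpha)Y_\alpha$, then $r_\alpha w=0$ and $\ip w{u_\alpha}=\ip{r_\alpha w}{u_\alpha}=0$. So $\J{u_\alpha}{u_\alpha}w=0$, and completeness gives
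\begin{equation}\label{eq:exhaust}
(1-r_\alpha)Y_\alpha=\{0\}.
\end{equation}
The nonzero $u_\alpha$ are pairwise distinct, so $r_\gamma=0$ for some $\gamma$.

The projections $s_\alpha=\inf_{\beta<\alpha}r_\beta$ decrease from $s_0=1$ to $s_{\gamma+1}=0$, continuously at limit ordinals. Hence the projections
$$p_\alpha=s_\alpha-s_{\alpha+1}=s_\alpha(1-r_\alpha),\qquad\alpha\le\gamma,$$
are mutually orthogonal with sum $1$. Note that $p_\alpha\le r_\beta$ for $\beta<\alpha$, and that $p_0=0$ by \eqref{eq:exhaust}.

\smallskip
\noindent{\tt The coordinates:}
Let $X$ be the $\ell_\infty$-sum of the spaces $\ell^2(\{\beta\setsep\beta<\alpha\},p_\alpha A)$ over all $\alpha\le\gamma$ with $p_\alpha\ne0$. Its elements are the families $a=(a_{\alpha\beta})$ with $a_{\alpha\beta}\in p_\alpha A$ for which the finite sums of the $\abs{a_{\alpha\beta}}^2$ are bounded in $A$. Its triple product is \eqref{eq:hilbert} with $\ip ab=\sum a_{\alpha\beta}b_{\alpha\beta}^*$. We will show that the $A$-linear map
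$$\Phi(x)=\bigl(p_\alpha\ip x{u_\beta}\bigr)_{\alpha,\beta},\qquad x\in M,$$
is a bijection onto $X$ which preserves inner products. It is then a triple isomorphism by Proposition~\ref{P:module}$(ii)$.

Given any family $a$ with $a_{\alpha\beta}\in p_\alpha A$ and a finite set $F$ of pairs $(\alpha,\beta)$, put $a_F=\sum_Fa_{\alpha\beta}u_\beta\in M$. Then $\Phi(a_F)$ agrees with $a$ on $F$ and vanishes elsewhere. Moreover,
\begin{equation}\label{eq:finite sums}
\ip{a_F}y=\sum_Fa_{\alpha\beta}\Phi(y)_{\alpha\beta}^*\quad(y\in M),\qquad\ip{a_F}{a_F}=\sum_F\abs{a_{\alpha\beta}}^2.
\end{equation}
For $a=\Phi(x)$ this gives Bessel's inequality
$$0\le\ip{x-a_F}{x-a_F}=\ip xx-\sum_F\abs{a_{\alpha\beta}}^2,$$
so $\Phi$ maps $M$ into $X$.

If $\Phi(x)=0$, then $p_\alpha x\in Y_\alpha$, so $p_\alpha x=0$ by \eqref{eq:exhaust}. Thus $p_\alpha\ip xx=0$ for all $\alpha\le\gamma$, whence $\ip xx=0$ and $x=0$. So $\Phi$ is injective.

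Finally, let $a\in X$. By \eqref{eq:finite sums} and Proposition~\ref{P:module}$(iii)$ the net $(a_F)$ is bounded, so it has a weak$^*$ cluster point $x\in M$. The inner product is weak$^*$ continuous in the first variable. Hence $\Phi(x)=a$, and \eqref{eq:finite sums} yields $\ip xy=\ip a{\Phi(y)}$ for all $y\in M$. So $\Phi$ is onto and preserves inner products.
\end{proof}

\section{Final characterization}\label{sec:final}

We can now assemble the proof. The equivalence of assertions $(1)$--$(8)$ below is \cite[Theorem 8.3]{HKP}. Assertions $(9)$ and $(10)$ are the two conditions through which our argument passes.

\begin{thm}
For a JBW$^*$-triple $M$ the following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item There are abelian von Neumann algebras $A_j$ and rank-one Cartan factors $C_j$ such that $M$ is triple isomorphic to $\bigoplus_{j\in J}^{\ell_\infty}A_j\overline\otimes C_j$.
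\item No subtriple of $M$ is isomorphic to $(M_2)_s$.
\item $\le_n$ and $\le_2$ coincide on the tripotents of $M$.
\item $\le_n$ is transitive in $M$.
\item $\le_h$ is transitive in $M$.
\item $\sim_h$ is transitive in $M$.
\item $\le_{hc}$ is transitive in $M$.
\item $\sim_{hc}$ is transitive in $M$.
\item All tripotents of $M$ are abelian.
\item $M$ has a complete abelian tripotent.
\end{enumerate}
\end{thm}

\begin{proof}
$(9)\Rightarrow(3)\&\cdots\&(8)$: This is Lemma~\ref{L:transitive}.

$(3)\vee\cdots\vee(8)\Rightarrow(2)$: By Example~\ref{ex:matrices}, a copy of $(M_2)_s$ in $M$ violates each of these six assertions.

$(2)\Rightarrow(9)$: Apply Lemma~\ref{L:copy} to $M_2(e)$ for each tripotent $e\in M$.

$(9)\Rightarrow(10)$: A complete tripotent exists by (W2).

$(10)\Rightarrow(1)$: This is Proposition~\ref{P:bases}, in view of Section~\ref{sec:tensor}.

$(1)\Rightarrow(9)$: Tripotents and their Peirce-$2$ algebras in an $\ell_\infty$-sum are formed coordinatewise, so we may assume that $M=\ell^2(\Gamma,A)$. Let $e\in M$ be a tripotent. By \eqref{eq:hilbert} and \eqref{eq:inner} we have $e=\ip eee$ and $M_2(e)=\J eMe\subset Ae$. Since $\J{ae}e{be}=ab\ip eee=abe$ for $a,b\in A$, the algebra $M_2(e)$ is associative.
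\end{proof}

\begin{thebibliography}{10}

\bibitem{BT}
{\sc Barton, T., and Timoney, R.~M.}
Weak$^*$-continuity of Jordan triple products and its applications.
{\em Math. Scand. 59} (1986), 177--191.

\bibitem{BKU}
{\sc Braun, R., Kaup, W., and Upmeier, H.}
A holomorphic characterization of Jordan $C^*$-algebras.
{\em Math. Z. 161} (1978), 277--290.

\bibitem{CR1}
{\sc Cabrera~Garc\'{\i}a, M., and Rodr\'{\i}guez~Palacios, A.}
{\em Non-associative normed algebras. Vol. 1}.
Cambridge University Press, 2014.

\bibitem{Finite}
{\sc Hamhalter, J., Kalenda, O. F.~K., and Peralta, A.~M.}
Finite tripotents and finite JBW$^*$-triples.
{\em J. Math. Anal. Appl. 490} (2020), article no. 124217.

\bibitem{HKP}
{\sc Hamhalter, J., Kalenda, O. F.~K., and Peralta, A.~M.}
Order type relations on the set of tripotents in a JB$^*$-triple.
{\em Dissertationes Math. 606} (2025). Our numbering and description of proofs refer to the December 2021 version, arXiv:2112.03155.

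\bibitem{HOS}
{\sc Hanche-Olsen, H., and St{\o}rmer, E.}
{\em Jordan operator algebras}.
Pitman, 1984.

\bibitem{Horn}
{\sc Horn, G.}
Classification of JBW$^*$-triples of type I.
{\em Math. Z. 196} (1987), 271--291.

\bibitem{HN}
{\sc Horn, G., and Neher, E.}
Classification of continuous JBW$^*$-triples.
{\em Trans. Amer. Math. Soc. 306} (1988), 553--578.

\bibitem{KP}
{\sc Kalenda, O. F.~K., and Peralta, A.~M.}
Extension of isometries from the unit sphere of a rank-2 Cartan factor.
{\em Anal. Math. Phys. 11} (2021), Paper No. 15.

\bibitem{Kaplansky}
{\sc Kaplansky, I.}
Modules over operator algebras.
{\em Amer. J. Math. 75} (1953), 839--858.

\bibitem{Kaup}
{\sc Kaup, W.}
A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces.
{\em Math. Z. 183} (1983), 503--529.

\bibitem{KU}
{\sc Kaup, W., and Upmeier, H.}
Jordan algebras and symmetric Siegel domains in Banach spaces.
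{\em Math. Z. 157} (1977), 179--200.

\bibitem{Loos}
{\sc Loos, O.}
{\em Bounded symmetric domains and Jordan pairs}.
Lecture Notes, Univ. California at Irvine, 1977.

\end{thebibliography}

\end{document}
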